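# Wang's curvature formula from one $L^2$ inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Xu Wang's curvature formula for the Bergman spaces of a smooth family of strongly pseudoconvex domains. The proof includes the existence of the Chern connection and the positivity of the remainder. It uses neither Hamilton's theory of families of boundary value problems, nor regularity for the $\bar\partial$-Neumann problem, nor Siu's Stein neighbourhood theorem. The main point is that the inequality which makes the remainder nonnegative also makes the Bergman projection smooth, up to the boundary and in the parameter.

## 1. The theorem and its earlier proofs

### Setting

Let $\pi:\mathcal X\to\mathbb B$ be a holomorphic submersion onto the unit ball of $\mathbb C^m$, with $n$-dimensional fibres. Let $(L,h)$ be a Hermitian holomorphic line bundle on $\mathcal X$. Let $\rho$ be a smooth real function on $\mathcal X$, and put $D=\{\rho<0\}$. Write $D_t$, $\overline D_t$, $\partial D_t$ for the fibres of $D$, $\overline D$, $\partial D$. Wang's hypotheses are:

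* **(A1)** $\pi$ is proper on $\overline D$, and every $D_t$ is nonempty.
* **(A2)** $\rho|_{\pi^{-1}(t)}$ is strictly plurisubharmonic near $\overline D_t$ and has no critical point on $\partial D_t$.

We use local coordinates $(t,z)$ and a holomorphic frame $e$ of $L$ with $|e|^2=e^{-\phi}$. Greek indices refer to $z$ and are summed when repeated. Put $\Omega=\partial\bar\partial\phi$ and $\partial_\phi=\partial-\partial\phi\wedge$.

Let $L^2_t$ be the Hilbert space of $L$-valued $(n,0)$-forms on $D_t$, with
$$(u,u')=\int_{D_t}\{u,u'\},\qquad \{f\,dz\otimes e,\ f'dz\otimes e\}=f\overline{f'}e^{-\phi}d\lambda,\qquad d\lambda=i^{n^2}dz\wedge d\bar z .$$
Let $\mathcal H_t\subset L^2_t$ be the subspace of holomorphic forms, and $P$ the fibrewise orthogonal projection onto it.

Let $\mathcal E$ be the space of smooth sections of $K_{\mathcal X/\mathbb B}\otimes L$ over $\overline D$. These are the families of forms whose coefficients $f(t,z)$ are smooth up to the boundary. Wang's space $\Gamma(\mathcal H)$ consists of the elements of $\mathcal E$ that are holomorphic on each fibre. On it, $\bar\partial_k$ acts by $f\mapsto\partial f/\partial\bar t^k$. A *Chern connection* is a system of linear maps $\mathcal D_j:\Gamma(\mathcal H)\to\Gamma(\mathcal H)$ with
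$$\frac{\partial}{\partial t^j}(u,u')=(\mathcal D_ju,u')+(u,\bar\partial_ju').$$
Its curvature is $\Theta_{j\bar k}=[\mathcal D_j,\bar\partial_k]$.

Put $\psi=-\log(-\rho)$. Each fibre carries the Kähler forms $\omega_\rho=i\partial\bar\partial\rho$ and $\omega=i\partial\bar\partial\psi$, which are related by
$$|\rho|\,\omega=\omega_\rho+\frac{i\partial\rho\wedge\bar\partial\rho}{|\rho|}.\tag{1}$$
Pointwise norms and inner products without a subscript refer to $\omega_\rho$ and $h$. Put $d\mu=\omega_\rho^n/n!$, and define $d\sigma$ on $\partial D_t$ by $d\rho\wedge d\sigma=d\mu$. Thus $\xi\lrcorner\, d\mu$ restricts to $(\xi\rho)\,d\sigma$ for every vertical vector $\xi$.

Let $V_j=\partial/\partial t^j+v_j^\alpha\partial_\alpha$ be the horizontal lift for $i\partial\bar\partial\psi$, defined by $V_j\psi_{\bar\beta}=0$. It extends smoothly to $\overline D$ by Lemma 1 below. The *geodesic curvatures* are
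$$\theta_{j\bar k}=\partial\bar\partial\rho(V_j,\overline V_k)\ \text{ on }\partial D,\qquad c_{j\bar k}=\Omega(V_j^h,\overline{V_k^h}).$$
Here $V_j^h$ is the horizontal lift for $i\Omega$, when $i\Omega$ is positive on the fibres. If $\Omega\equiv0$, put $c_{j\bar k}=0$.

Given $u_1,\dots,u_m\in\Gamma(\mathcal H)$, define on $D_t$
$$b=\sum_j\bar\partial v_j^\alpha\wedge(\partial_\alpha\lrcorner\, u_j),\qquad c=\sum_j(V_j\lrcorner\,\Omega)\wedge u_j,$$
and let $a$ be the $L^2$-minimal solution of $\bar\partial a=\partial_\phi b+c$. Its existence is part of the proof.

Finally, suppose $i\Omega\ge0$ on $D_t$. For any $(n,1)$-form $c=\chi\wedge dz\otimes e$ put
$$\|c\|_\Omega^2=\int_{D_t}|\chi|_\Omega^2\,e^{-\phi}d\lambda,\qquad |\chi|_\Omega=\sup\{|\chi(\overline W)|:W\in T^{1,0}D_t,\ \Omega(W,\overline W)\le1\}.$$
When $i\Omega>0$, this is the $L^2$ norm for the metric $i\Omega$.

**Theorem** (Wang [W, Theorem 2.11 and Proposition 4.1]). *Assume (A1) and (A2). Then the Chern connection exists and is unique. If $i\Omega>0$ on every $D_t$, or if $\Omega\equiv0$ on $D$, then*
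$$\sum_{j,k}(\Theta_{j\bar k}u_j,u_k)=\sum_{j,k}\int_{\partial D_t}\theta_{j\bar k}\langle u_j,u_k\rangle\,d\sigma+\sum_{j,k}(c_{j\bar k}u_j,u_k)+R,\tag{2}$$
*where*
$$R=\|b\|_\omega^2+\|c\|_\Omega^2-\|a\|^2\ \ge 0 .$$
*If moreover $D$ is pseudoconvex and $i\Omega\ge0$ on $D$, the two sums on the right of (2) are also nonnegative.*

If $i\Omega|_{D_t}$ degenerates at the boundary, the second sum and $\|c\|^2_\Omega$ may be $-\infty$ and $+\infty$. In that case their integrands are to be added before integrating. Their sum is bounded, by (10) below.

### Earlier proofs

Berndtsson treated product families in [B1] and compact fibres in [B1, B2].

Wang [W] obtains the connection from Hamilton's regularity theory for families of non-coercive boundary value problems [H]. That theory builds on Kohn's solution of the $\bar\partial$-Neumann problem [K]; see also [GK]. Wang then proves (2) for holomorphic sections. He reaches general sections by an approximation that uses Siu's Stein neighbourhood theorem, Cartan's extension theorem, and Hamilton's theorem again.

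Two later papers give other derivations of the identity.

* Upadrashta [U] uses the Gauss formula, following [B1] and Varolin [V]. He allows more general pseudoconvex fibres in a Kähler manifold, under the hypothesis that $\mathcal H$ is an "iBLS field". His positivity theorem uses regularity of the $\bar\partial$-Neumann operator.
* Qin [Q] treats domains in $\mathbb C^n$ and trivial bundles by a direct computation, with no approximation step. This is the simplest derivation of the identity that I know. His existence proof for the connection identifies $\mathcal D_ju$ as a Bergman projection. It does not address whether this projection is again a smooth section, as Wang's definition of $\Theta_{j\bar k}$ requires.

The deep ingredient of the full theorem is therefore the following statement.

**Proposition** (Kohn, Hamilton). *Under (A1) and (A2), $P\mathcal E\subset\mathcal E$.*

### What is new

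We prove the Proposition directly, from the inequality that is needed anyway for $R\ge0$ and a Neumann series (Section 4). This removes all boundary regularity theory from the theorem, even on a single fibre. The vector fields needed for both the Proposition and the formula come from one linear system (Lemma 1).

Section 3 proves (2) by the known Gauss-formula method. I claim no novelty for that method, only a condensed form in which one commutator identity gives both the equation for $a$ and the remaining curvature terms.

Section 4 draws on several older ideas. The Neumann series is familiar from the Beltrami equation [AB]. It was used to deform holomorphic $n$-forms by Liu and Zhu [LZ], and on complete manifolds by Huang [Hu]. The flows are contact flows, as in Gray [G]. They play the role of Barrett's transverse symmetries [Ba] and of the vector fields in [BS], but they need not be holomorphic. To my knowledge, combining these ideas into a proof of the Proposition is new.

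### What is quoted

Besides calculus on manifolds, elementary Hilbert space theory and the Sobolev embedding theorem, we use two textbook facts about $L$-valued $(n,1)$-forms $g$ on a Kähler manifold.

* **Bochner–Kodaira–Nakano identity** [D, Ch. VII, §1]. If $g$ is smooth with compact support, then
$$\|\bar\partial g\|^2+\|\bar\partial^*g\|^2=\|\partial_\phi^*g\|^2+([i\Omega,\Lambda]g,g).$$
In an orthonormal frame that diagonalizes $\Omega$ with eigenvalues $\lambda_\beta$, the last integrand is $\sum\lambda_\beta|g_\beta|^2$.
* **Density** [D, Ch. VIII, §3]. If the metric is complete, such forms are dense in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ for the graph norm.

## 2. A linear system and an inequality

**Lemma 1.** *Let $\tau\in\mathbb C^m$, and let $\eta$ be a smooth real function on $\mathcal X$. Near $\overline D$ there are a unique smooth function $\kappa$ and a unique smooth field $V=\sum\tau^j\partial/\partial t^j+v^\alpha\partial_\alpha$ such that*
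$$V\rho=\kappa\rho+i\eta,\qquad V\rho_{\bar\beta}=\kappa\rho_{\bar\beta}+i\eta_{\bar\beta}.\tag{3}$$
*For small time $s$, the flow of $X=V+\overline V$ maps $\overline D_t$ diffeomorphically onto $\overline D_{t+s\tau}$. If $\eta=0$ and $\tau$ is the $j$-th basis vector, then $V=V_j$ on $D$.*

*Proof.* The second equation says that $V\lrcorner\,\partial\bar\partial\rho=\kappa\bar\partial\rho+i\bar\partial\eta$ on the fibres, so (3) is independent of coordinates. It is a square linear system for $(-\kappa,v^1,\dots,v^n)$, with determinant
$$\det\begin{pmatrix}\rho&\rho_\alpha\\ \rho_{\bar\beta}&\rho_{\alpha\bar\beta}\end{pmatrix}=(\rho-|\partial\rho|^2)\det(\rho_{\alpha\bar\beta}).$$
This is negative on $\overline D$ by (A2).

The field $X$ projects to the constant field $\tau$, and $X\rho=(\kappa+\bar\kappa)\rho$. Together with (A1), this gives the statement on the flow. If $\eta=0$, then $V\psi_{\bar\beta}=-V(\rho_{\bar\beta}/\rho)=0$. ∎

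By (3), $V_j$ is tangent to $\partial D$ and Levi-orthogonal to the complex tangent spaces of $\partial D_t$. So $\theta_{j\bar k}$ agrees with Wang's definition in terms of Levi-horizontal lifts.

The next lemma is the Hörmander-type estimate also used in [B2, W].

**Lemma 2.** *Suppose $i\Omega\ge0$ on $D_t$. Let $u\in L^2_t$ satisfy $\bar\partial u=\partial_\phi b+c$ as distributions, where $b$ and $c$ are any locally square integrable $L$-valued forms of types $(n-1,1)$ and $(n,1)$. Then*
$$\|u-Pu\|^2\le\|b\|^2_\omega+\|c\|^2_\Omega .$$

*Proof.* We use the metric $\omega$; the norm of an $(n,0)$-form does not depend on this choice. The metric is complete, because $\psi$ is an exhaustion and $\omega\ge i\partial\psi\wedge\bar\partial\psi$ by (1).

Call the right-hand side $M^2$, and assume it is finite. For a test form $g$, Cauchy–Schwarz and the Bochner–Kodaira–Nakano identity give
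$$|(u-Pu,\bar\partial^*g)|^2=|(b,\partial_\phi^*g)+(c,g)|^2\le M^2\big(\|\bar\partial g\|^2+\|\bar\partial^*g\|^2\big).$$
By density, $|(u-Pu,\bar\partial^*g)|\le M\|\bar\partial^*g\|$ for every $\bar\partial$-closed $g\in\operatorname{Dom}\bar\partial^*$. The same holds for every $g\in\operatorname{Dom}\bar\partial^*$, since $\bar\partial^*$ vanishes on $(\ker\bar\partial)^\perp$. Finally, $u-Pu$ lies in $\mathcal H_t^\perp=\overline{\operatorname{Im}\bar\partial^*}$, so $\|u-Pu\|\le M$. ∎

## 3. Proof of the Theorem

We use the Proposition here. Its proof in Section 4 is independent of this section.

**The connection.** On the coefficient $f$ of $u\in\mathcal E$, define
$$\nabla_jf=V_jf+(\partial_\alpha v_j^\alpha-V_j\phi)f .$$
Fields of type $(0,1)$ act on $\mathcal E$ by differentiating coefficients. On the fibres, the Lie derivative of $d\lambda$ along $V_j$ is $(\partial_\alpha v_j^\alpha)d\lambda$. Hence
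$$\mathcal L_{V_j}\{u,u'\}=\{\nabla_ju,u'\}+\{u,\overline V_ju'\},$$
which also shows that $\nabla_j$ is globally defined. By Lemma 1, the flows of the real and imaginary parts of $V_j$ carry fibres of $\overline D$ onto fibres. Therefore
$$\frac{\partial}{\partial t^j}(u,u')=(\nabla_ju,u')+(u,\overline V_ju'),\qquad u,u'\in\mathcal E.\tag{4}$$

On $\Gamma(\mathcal H)$ we have $\overline V_j=\bar\partial_j$. By (4) and the Proposition, $\mathcal D_j=P\nabla_j$ is a Chern connection. If $\mathcal D_j'$ is another, then $\mathcal D_ju-\mathcal D'_ju$ is orthogonal to every element of $\Gamma(\mathcal H)$, including itself. So it is zero.

**The Gauss formula.** Put $a_j=\mathcal D_ju_j-\nabla_ju_j$. This element of $\mathcal E$ is orthogonal to $\mathcal H_t$ for every $t$. Apply $\partial/\partial\bar t^k$ to $(a_j,u_k)=0$, using the conjugate of (4):
$$(\overline V_ka_j,u_k)=-(a_j,\nabla_ku_k)=(a_j,a_k).$$
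Since $\Theta_{j\bar k}u_j=P\nabla_j\overline V_ku_j-\overline V_k(\nabla_ju_j+a_j)$, we obtain
$$(\Theta_{j\bar k}u_j,u_k)=([\nabla_j,\overline V_k]u_j,u_k)-(a_j,a_k).\tag{5}$$

**One commutator.** Let $W=\sum\tau^k\partial/\partial t^k+w^\beta\partial_\beta$ with $\tau$ constant, and put $\xi=(\overline Wv_j^\alpha)\partial_\alpha$. For $f$ holomorphic in $z$, the product rule gives
$$[V_j,\overline W]f=-\xi f,\qquad \overline W\partial_\alpha v_j^\alpha=\partial_\alpha\xi^\alpha-\partial_{\bar\beta}v_j^\alpha\,\overline{\partial_{\bar\alpha}w^\beta},\qquad \overline WV_j\phi=\Omega(V_j,\overline W)+\xi\phi .$$
Combining these,
$$[\nabla_j,\overline W]f=-e^{\phi}\partial_\alpha(e^{-\phi}\xi^\alpha f)+\partial_{\bar\beta}v_j^\alpha\,\overline{\partial_{\bar\alpha}w^\beta}\,f+\Omega(V_j,\overline W)f.\tag{6}$$

Write $u_j=f_j\,dz\otimes e$. First take $W=\partial_\beta$ and $f=f_j$ in (6). The left side is $-\partial_{\bar\beta}\nabla_jf_j$, and the middle term on the right vanishes. Multiply by $d\bar z^\beta\wedge dz\otimes e$ and sum over $\beta$ and $j$. The result is $\bar\partial\sum a_j=\partial_\phi b+c$. Since $\sum a_j\perp\mathcal H_t$, it is the minimal solution:
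$$a=\sum_j a_j .\tag{7}$$

Next take $W=V_k$. Then $\xi=\overline V_k\lrcorner\,\bar\partial V_j$ is a global vertical field. We pair (6) with $u_k$ and identify the first two terms on the right.

*The first term* gives $-d(\xi\lrcorner\{u_j,u_k\})$, because $f_k$ is holomorphic in $z$. By Stokes' theorem its integral is $-\int_{\partial D_t}(\xi\rho)\langle u_j,u_k\rangle d\sigma$. Both $V_j$ and $\overline V_k$ are tangent to $\partial D$, so on $\partial D$
$$0=\overline V_kV_j\rho=\theta_{j\bar k}+\xi\rho .\tag{8}$$
This produces the boundary integral in (2).

*The second term*, summed over $j$ and $k$, gives $b^\alpha_\beta\,\overline{b^\beta_\alpha}\,e^{-\phi}d\lambda$, where $b^\alpha_\beta=\sum_jf_j\partial_{\bar\beta}v_j^\alpha$ are the coefficients of $b$. Differentiating $V_j\psi_{\bar\gamma}=0$ gives
$$\psi_{\alpha\bar\gamma}\,\partial_{\bar\beta}v_j^\alpha=-V_j\psi_{\bar\beta\bar\gamma},$$
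which is symmetric in $\beta$ and $\gamma$. In coordinates that are $\omega$-orthonormal at a given point, we thus have $b^\alpha_\beta=b^\beta_\alpha$ there. So this term integrates to $\|b\|^2_\omega$.

From (5)–(8) we get, for an arbitrary metric $h$,
$$\sum(\Theta_{j\bar k}u_j,u_k)=\sum\int_{\partial D_t}\theta_{j\bar k}\langle u_j,u_k\rangle d\sigma+\sum\big(\Omega(V_j,\overline V_k)u_j,u_k\big)+\|b\|_\omega^2-\|a\|^2.\tag{9}$$

**Conclusion.** If $\Omega\equiv0$, then (9) is (2). Suppose instead that $i\Omega>0$ on the fibres. Put $Z=\sum f_jV_j$ and $Z^h=\sum f_jV_j^h$. The field $Z-Z^h$ is vertical, and $Z^h$ is $\Omega$-orthogonal to the fibres. Hence $c=\chi\wedge dz\otimes e$ with $\chi=((Z-Z^h)\lrcorner\,\Omega)|_{D_t}$, and
$$\Omega(Z,\overline Z)=\sum c_{j\bar k}f_j\overline{f_k}+|\chi|_\Omega^2 .\tag{10}$$
This turns (9) into (2). In both cases, Lemma 2 applied to $a$ gives $R\ge0$.

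If $D$ is pseudoconvex, the Levi form of $\partial D$ is nonnegative on the complex tangent vector $Z$. This says $\sum\theta_{j\bar k}f_j\overline{f_k}\ge0$. If $i\Omega\ge0$ on $D$, then $\sum c_{j\bar k}f_j\overline{f_k}\ge0$ by the definition of $c_{j\bar k}$. ∎

**Remark.** Suppose only that $D$ is pseudoconvex and $i\Omega\ge0$ on $D$. By Cauchy–Schwarz, $\chi=(Z\lrcorner\,\Omega)|_{D_t}$ satisfies $|\chi|^2_\Omega\le\Omega(Z,\overline Z)$. So (9) and Lemma 2 give Nakano semipositivity [W, Corollary 2.12] without perturbing $h$.

## 4. Proof of the Proposition

We move one fibre by the flows of Lemma 1 and show that the Bergman space varies smoothly in the $L^2$ sense. The Cauchy–Riemann equations then convert derivatives in the flow parameters into all other derivatives.

We first restate Lemma 2 in a form that needs no curvature assumption.

**Lemma 3.** *For any $h$, if $u\in L^2_t$ and $\bar\partial u=\partial_\phi b+c$, then*
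$$\|u-Pu\|^2\le C\,\|(b,c)\|_*^2,\qquad \|(b,c)\|_*^2:=\int_{D_t}\Big(|b|^2+|c|^2+\frac{|\partial\rho\wedge b|^2}{|\rho|}\Big)d\mu,$$
*with $C$ locally uniform in $t$.*

*Proof.* Replace $h$ by $he^{-A\rho}$, with $A$ a large constant. This replaces $c$ by $c+A\,\partial\rho\wedge b$. It changes both $\operatorname{dist}(u,\mathcal H_t)$ and $\|(b,c)\|_*$ by bounded factors. So we may assume $i\Omega\ge\omega_\rho$ on $D_t$, and then $\|c\|^2_\Omega\le\int|c|^2d\mu$. By Lemma 2, it remains to check that
$$|b|_\omega^2\,\frac{\omega^n}{n!}\le\Big(|b|^2+\frac{|\partial\rho\wedge b|^2}{|\rho|}\Big)d\mu .$$

Since $b$ has degree $n$, the left side is unchanged when $\omega$ is replaced by $|\rho|\omega$. At a given point, choose an $\omega_\rho$-orthonormal coframe $\epsilon^1,\dots,\epsilon^n$ with $\partial\rho=|\partial\rho|\epsilon^1$. By (1), passing from $\omega_\rho$ to $|\rho|\omega$ multiplies the volume by $\ell=1+|\partial\rho|^2/|\rho|$. It divides $|\epsilon^1|^2$ and $|\bar\epsilon^1|^2$ by $\ell$ and leaves the other lengths unchanged. So the monomials of $b$ that contain $\epsilon^1$ acquire a factor at most $1$, and the others a factor at most $\ell$. This is the required inequality. ∎

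It suffices to prove the Proposition near one fibre, which we call $\overline D_0$.

### Step 1. The flows

*There is a smooth family of diffeomorphisms $\Phi_s:\overline D_0\to\overline D_{t(s)}$, for $s$ near $0\in\mathbb R^r$, with $\Phi_0=\mathrm{id}$ and $t(s)$ real linear, such that:*

* **(F1)** *At points of $\partial D_0$, $\Phi_s^*\partial\rho$ is a positive multiple of $\partial\rho$, as forms on the fibre.*
* **(F2)** *At every point, the vectors $\partial\Phi_s/\partial s_l$ and $\partial_{\bar\beta}$ together span $\mathbb C\otimes T\mathcal X$.*

Let $X=V+\overline V$ be any field from Lemma 1. On the fibres, Cartan's formula and (3) give
$$\mathcal L_X\bar\partial\rho=(\kappa\bar\partial\rho+i\bar\partial\eta)-(\bar\kappa\partial\rho-i\partial\eta)+d(\bar\kappa\rho-i\eta)=(\kappa+\bar\kappa)\bar\partial\rho+\rho\,d\bar\kappa .$$
The last term vanishes on $\partial D$. So, along $\partial D$, the flow of $X$ multiplies $\bar\partial\rho$ and its conjugate $\partial\rho$ by a positive function.

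At a given point, the possible right-hand sides $(i\eta,i\eta_{\bar\beta})$ of (3) fill $i\mathbb R\times\mathbb C^n$, whose complex span is $\mathbb C^{n+1}$. The system is invertible, so the fields $V$ with $\tau=0$ span all the $\partial_\alpha$ over $\mathbb C$. For these fields $X\equiv V$ modulo the $\partial_{\bar\beta}$. Varying $\tau$ supplies the base directions.

By compactness, finitely many of the fields, say $X_1,\dots,X_r$, span $\mathbb C\otimes T\mathcal X$ together with the $\partial_{\bar\beta}$ at every point of $\overline D_0$. Take
$$\Phi_s=\exp(s_1X_1)\circ\cdots\circ\exp(s_rX_r).$$
Then (F1) holds. Property (F2) holds at $s=0$, hence for small $s$. In particular $s\mapsto t(s)$ is surjective.

### Step 2. The transported Bergman spaces

Lift $\Phi_s$ to $L$ by parallel transport along the flow lines. For $u\in L^2_{t(s)}$, let $T_su\in L^2_0$ be the $(n,0)$-component of $\Phi_s^*u$. On coefficients, $T_s$ is composition with $\Phi_s$ followed by multiplication by a smooth function that equals $1$ at $s=0$. So for small $s$ it is invertible, and
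$$(u,u')=(p_sT_su,T_su')$$
for a positive function $p_s(x)$, smooth in $s$ and $x\in\overline D_0$, with $p_0=1$.

*Claim. There are bounded operators $K_s$ on $L^2_0$, smooth in $s$ for the operator norm and with $K_0=0$, such that for small $s$*
$$(1-K_s)\,T_s\mathcal H_{t(s)}=\mathcal H_0 .\tag{11}$$

*The equation.* The Chern connection of $L$ on $D_{t(s)}$ pulls back to $\partial_\phi+\bar\partial+\nu_s\wedge$, where $\nu_s$ is a smooth family of $1$-forms with $\nu_0=0$. If $u\in\mathcal H_{t(s)}$, this operator annihilates $\Phi_s^*u$. With $w=T_su$, the $(n,1)$-component of that equation is
$$\bar\partial w=\partial_\phi(B_sw)+C_sw,\qquad B_sw=-(\Phi_s^*u)^{n-1,1},\quad C_sw=-(\nu_s\wedge\Phi_s^*u)^{n,1}.\tag{12}$$
Since $w$ determines $\Phi_s^*u$ pointwise, $B_s$ and $C_s$ are bundle maps. They are smooth in $(s,x)$ up to the boundary and vanish at $s=0$.

Every $(n,0)$-covector $u$ on a fibre satisfies $\partial\rho\wedge u=0$. By (F1), it follows that $\partial\rho\wedge\Phi_s^*u=0$ at points of $\partial D_0$. Taking the $(n,1)$-component shows that $\partial\rho\wedge B_s$ vanishes on $\partial D_0$. So it equals $\rho$ times a bundle map that is smooth in $(s,x)$.

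Let $\mathcal G$ be the Hilbert space of pairs $(b,c)$ on $D_0$ with $\|(b,c)\|_*<\infty$. The divisibility by $\rho$ shows that $(B_s,C_s):L^2_0\to\mathcal G$ is bounded, and smooth in $s$ for the operator norm.

*The inclusion.* Consider the pairs $(b,c)\in\mathcal G$ for which $\bar\partial w=\partial_\phi b+c$ has a solution $w\in L^2_0$. By Lemma 3, $(b,c)\mapsto w-Pw$ is a well-defined bounded linear map on this subspace. Extend it to a bounded operator $S:\mathcal G\to L^2_0$, and put
$$K_s=S\circ(B_s,C_s).$$
By (12), $(1-K_s)w=Pw$ for all $w\in T_s\mathcal H_{t(s)}$. For small $s$ the operator $1-K_s$ is invertible. So the left side of (11) is a closed subspace of $\mathcal H_0$.

*Equality.* We exchange the roles of the two fibres. Let $y\in\mathcal H_0$, and let $y_s\in L^2_{t(s)}$ be the $(n,0)$-component of $(\Phi_s^{-1})^*y$. Since $\Phi_s^{-1}$ also satisfies (F1), $y_s$ satisfies an equation of the form (12) on $D_{t(s)}$. Its bundle maps $B'_s$, $C'_s$ and $\rho^{-1}\partial\rho\wedge B'_s$ are smooth and vanish at $s=0$, so they are uniformly $O(|s|)$. Lemma 3 on $D_{t(s)}$ gives
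$$\|y_s-Py_s\|=O(|s|)\,\|y\|.$$
Also $T_sy_s$ equals $y$ times a smooth function, independent of $y$, that is $1$ at $s=0$. Hence, uniformly in $y$,
$$\|y-(1-K_s)T_sPy_s\|=O(|s|)\,\|y\|.$$
For small $s$, therefore, no nonzero $y\in\mathcal H_0$ is orthogonal to the left side of (11). This proves the Claim.

### Step 3. Smoothness in $s$

Let $G_s:\mathcal H_0\to L^2_0$ be the restriction of $(1-K_s)^{-1}$. It is smooth in $s$, and by (11) its range is $T_s\mathcal H_{t(s)}$.

Let $u\in\mathcal E$, and write $u_s$ for its restriction to $D_{t(s)}$. Then $T_sPu_s$ is the orthogonal projection of $T_su_s$ onto the range of $G_s$, for the inner product $(p_s\,\cdot,\cdot)$. Thus
$$T_sPu_s=G_s\,(G_s^*p_sG_s)^{-1}G_s^*\,p_sT_su_s .$$
The inverse exists for small $s$, because $G_0^*p_0G_0$ is the identity of $\mathcal H_0$. Every factor on the right is smooth in $s$, including the vector $T_su_s$. So $s\mapsto T_sPu_s$ is a smooth map into $L^2_0$.

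### Step 4. Smoothness in all variables

Work in coordinates near any point of $\overline D_0$. Let $f(t,z)$ be the coefficient of $Pu$, and put $F(s,x)=f(\Phi_s(x))$. This differs from the coefficient of $T_sPu_s$ by a smooth nonvanishing factor. By Step 3, all $s$-derivatives of $F$ are square integrable up to the boundary.

Step 3 also shows that $t\mapsto f(t,\cdot)$ is continuous in $L^2_{\rm loc}$. Since $f$ is holomorphic in $z$, it is continuous in $(t,z)$ inside $D$.

Let $x^q$ be real coordinates on the fibre. By (F2) there are complex functions $M_{ql}(s,x)$, smooth up to the boundary, such that
$$\frac{\partial\Phi_s}{\partial x^q}\equiv\sum_lM_{ql}\frac{\partial\Phi_s}{\partial s_l}\qquad\text{modulo the }\partial_{\bar\beta}.$$
Since $\partial_{\bar\beta}f=0$, the chain rule gives
$$\frac{\partial F}{\partial x^q}=\sum_lM_{ql}\frac{\partial F}{\partial s_l}$$
as distributions in the interior. To justify this, mollify $f$, which preserves $\partial_{\bar\beta}f=0$, and pass to the locally uniform limit.

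By induction, every derivative of $F$ is a combination of pure $s$-derivatives, with coefficients smooth up to the boundary. So every derivative of $F$ is square integrable up to the boundary. By the Sobolev embedding theorem, $F$ is smooth up to the boundary.

Finally, let $s(t)$ be a linear right inverse of $t(s)$. Then $(t,x)\mapsto\Phi_{s(t)}(x)$ is a diffeomorphism onto a neighbourhood of $\overline D_0$ in $\overline D$. Hence $f$ is smooth on $\overline D$ near the chosen point. This proves the Proposition and completes the proof of the Theorem. ∎

## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960), 385–404.

[Ba] D. Barrett, *Regularity of the Bergman projection on domains with transverse symmetries*, Math. Ann. 258 (1982), 441–446.

[B1] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009), 531–560.

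[B2] B. Berndtsson, *Strict and non strict positivity of direct image bundles*, Math. Z. 269 (2011), 1201–1218.

[BS] H. Boas and E. Straube, *Global regularity of the $\bar\partial$-Neumann problem: a survey of the $L^2$-Sobolev theory*, arXiv:math/9612204.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[G] J. W. Gray, *Some global properties of contact structures*, Ann. of Math. 69 (1959), 421–450.

[GK] R. Greene and S. Krantz, *Deformation of complex structures, estimates for the $\bar\partial$ equation, and stability of the Bergman kernel*, Adv. Math. 43 (1982), 1–86.

[H] R. Hamilton, *Deformation of complex structures on manifolds with boundary II: Families of non-coercive boundary value problems*, J. Differential Geom. 14 (1979), 409–473.

[Hu] C. Huang, *Extension of holomorphic canonical forms on complete $d$-bounded Kähler manifolds*, arXiv:2004.13246.

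[K] J. J. Kohn, *Harmonic integrals on strongly pseudo-convex manifolds I, II*, Ann. of Math. 78 (1963), 112–148; 79 (1964), 450–472.

[LZ] K. Liu and S. Zhu, *Solving equations with Hodge theory*, arXiv:1803.01272.

[Q] X. Qin, *Curvature formulas and curvature strict positivity of direct image bundles*, arXiv:2403.19152.

[U] P. Upadrashta, *Direct images and Hilbert fields*, arXiv:2302.04826.

[V] D. Varolin, *Berndtsson–Lempert–Szőke fields associated to proper holomorphic families of vector bundles*, arXiv:2201.12802.

[W] X. Wang, *A curvature formula associated to a family of pseudoconvex domains*, Ann. Inst. Fourier 67 (2017), 269–313; arXiv:1508.00242.
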